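\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\mad}{\operatorname{mad}}

\begin{document}

\begin{center}
{\Large\bf Lower bounds for $k$-dicritical oriented graphs\\[2pt] and a conjecture of Kostochka and Stiebitz}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent{\bf Abstract:}
Dicritical digraphs are the minimal obstructions to partitioning a digraph into few acyclic sets. Let $d_k(n)$ and $o_k(n)$ be the least numbers of arcs in a $k$-dicritical digraph and in a $k$-dicritical oriented graph on $n$ vertices. Kostochka and Stiebitz [Graphs Combin., 36 (2020)] conjectured that there is a constant $c>1$ with $o_k(n)\geq c\,d_k(n)$ for all $k\geq3$ and all large $n$. The cases $k=3$ and $k=4$ were known. This paper proves the conjecture by showing that $o_k(n)\geq\frac{7k-7}{6}n$ for odd $k$ and $o_k(n)\geq\frac{7k-8}{6}n$ for even $k$. For large $k$, it also proves that $o_k(n)\geq(2-o(1))kn$, which asymptotically matches the known constructions. The main tool is a biased random ordering in which every vertex has few earlier neighbours in expectation. The same tool answers a question of Hendrey, Norin and Wood on the maximum average degree.

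\section{Introduction}

A standard way to colour a sparse graph is to show that every minimal obstruction has many edges. Let $f_k(n)$ be the least number of edges in a $k$-critical graph on $n$ vertices. The study of this function led to the theorem of Kostochka and Yancey \cite{KY} that $2f_k(n)=(k-\frac{2}{k-1})n+O_k(1)$ for $k\geq4$.

Neumann-Lara \cite{NL} extended colouring to digraphs by asking that no colour class contain a directed cycle. A digraph is \emph{$k$-dicritical} if it needs $k$ colours and each of its proper subdigraphs needs fewer. Let $d_k(n)$ be the least number of arcs in a $k$-dicritical digraph on $n$ vertices. Let $o_k(n)$ be the same minimum over \emph{oriented graphs}, that is, digraphs without directed cycles of length two. A minimum over the empty set is $+\infty$. Sparse dicritical digraphs arise from critical graphs by replacing each edge with two opposite arcs. Kostochka and Stiebitz predicted that oriented graphs cannot be nearly as sparse.

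\begin{conjecture}[\cite{KS20}]\label{conj}
There is a constant $c>1$ such that $o_k(n)\geq c\,d_k(n)$ for every $k\geq3$ and every $n$ that is sufficiently large in terms of $k$.
\end{conjecture}

\begin{center}
{\footnotesize TABLE I: KNOWN AND NEW BOUNDS FOR DICRITICAL DIGRAPHS}\\[4pt]
{\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline Bound & Constraints & Reference\\ \hline
$d_k(n)\leq(k-\frac{2}{k-1})n+O_k(1)$ & $k\geq4$, $n\geq k+2$ & see \cite{KS20,KY}\\ \hline
$o_k(n)\geq d_k(n)\geq(k-\frac12-\frac1{k-1})n-O_k(1)$ & $k\geq4$ & \cite{AV}\\ \hline
$o_3(n)\geq\frac{7n+2}{3}$ & None & \cite{ABHR}\\ \hline
$o_4(n)\geq(\frac{10}{3}+\frac1{51})n-1$ & None & \cite{HPR}\\ \hline
$o_k(n)\geq(k-\frac34-\frac1{4k-6})n$ & $k\geq3$ & \cite{ABHR}\\ \hline
$o_k(n)<(2k-3)n$ & $k\geq3$, $n\geq n_0(k)$ & \cite{ABHR}\\ \hline
$o_k(n)\geq\frac{7k-7}{6}n$ & $k\geq3$ odd & Theorem \ref{thm:all}\\ \hline
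$o_k(n)\geq\frac{7k-8}{6}n$ & $k\geq4$ even & Theorem \ref{thm:all}\\ \hline
$o_k(n)\geq(2-\varepsilon)kn$ & $k\geq k_0(\varepsilon)$ & Theorem \ref{thm:large}\\ \hline
\end{tabular}}
\end{center}

Aboulker, Bellitto, Havet and Rambaud \cite{ABHR} proved the case $k=3$ of the conjecture, and Havet, Picasarri-Arrieta and Rambaud \cite{HPR} proved the case $k=4$. Both proofs use the potential method. For $k\geq5$, the general lower bounds in \cite{ABHR,AV} are smaller than the known upper bound for $d_k(n)$, and to our knowledge no such case was settled. This paper settles all of them, and shows that the best constant for a given $k$ tends to $2$ as $k$ grows. Table I compares the bounds.

Our argument has some resemblance to a method that Liu, Zhang, Yu, Zhang and Ji \cite{LZYZJ} used for cooling codes. They bound from below the number of edges in a graph that retains a clique after any $t$ vertices are deleted. Vertices of large degree are removed first, since they account for more than their share of the edges. In the sparse case one orders the vertices at random, as in \cite{AKS}, and colours those with few earlier neighbours. A uniform ordering colours only part of the graph, whereas we must colour all of it. We remove a whole dense set at once, and bias the ordering so that \emph{every} remaining vertex has few earlier neighbours in expectation. The biased ordering then tells us how to divide the vertices among small groups of colours.

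Section 2 fixes notation and lists the results that we quote. Section 3 constructs the ordering (see Lemmas \ref{lem:rates} and \ref{lem:partition}), proves Conjecture \ref{conj} (see Theorem \ref{thm:all} and Corollary \ref{cor:conj}), and records two consequences for undirected graphs. Section 4 gives the asymptotically optimal bound (see Theorem \ref{thm:large}). Section 5 discusses what remains open.

\section{Preliminaries}

All graphs and digraphs are finite and have no loops or parallel edges or arcs. We write $[r]=\{1,\dots,r\}$. A \emph{digon} is a pair of opposite arcs. In a digraph, neighbours and distances refer to the underlying graph, and $N(v)$ is the set of neighbours of $v$. For disjoint vertex sets $S$ and $T$, let $e(S)$ be the number of edges or arcs inside $S$, and let $e(S,T)$ be the number between $S$ and $T$, in either direction. An oriented graph and its underlying graph have the same values of $e(S)$ and $e(S,T)$.

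A vertex set is \emph{acyclic} if it contains no directed cycle. A \emph{dicolouring} is a vertex colouring whose colour classes are acyclic, and a \emph{$q$-dicolouring} is one with at most $q$ colours. Given lists $L(v)$, an \emph{$L$-dicolouring} is a dicolouring in which each vertex $v$ has a colour from $L(v)$.

\begin{definition}
Let $\mu>0$, let $G$ be a graph or an oriented graph, and let $O\subseteq V(G)$. We call $G$ \textbf{$\mu$-sparse over $O$} if
$$e(S)+e(S,O)<\mu|S|\quad\text{for every nonempty }S\subseteq V(G)\setminus O.$$
\end{definition}

No condition is placed on the edges inside $O$. A graph is $\mu$-sparse over $\varnothing$ exactly when its \emph{maximum average degree} $\mad(G)=\max_{S\neq\varnothing}2e(S)/|S|$ is less than $2\mu$.

Every vertex of a $k$-dicritical digraph has out-degree at least $k-1$. In the other direction, replacing the edges of a $k$-critical graph by digons gives a $k$-dicritical digraph. Hence, for $k\geq4$ and $n\geq k+2$,
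\begin{equation}\label{eq:dk}
(k-1)n\leq d_k(n)\leq2f_k(n)=\Big(k-\frac{2}{k-1}\Big)n+O_k(1).
\end{equation}

For a digraph $W$, let $\pi(W)$ be the largest number of pairwise vertex-disjoint digons in $W$, and put
$$\rho(W)=7|V(W)|-3|A(W)|-2\pi(W),$$
where $A(W)$ is the arc set. We use the following form of the potential theorem of \cite{ABHR}.

\begin{theorem}[\cite{ABHR}]\label{thm:ABHR}
Every $3$-dicritical digraph $W$ satisfies $\rho(W)\leq1$. If $W$ is an oriented graph, then $\rho(W)\leq-2$.
\end{theorem}

The remaining three results are needed only in the appendix.

\begin{lemma}[see \cite{EM}]\label{lem:EM}
Every oriented graph on $2^M$ vertices has an acyclic set of size $M$.
\end{lemma}

\begin{lemma}[Azuma--Hoeffding inequality]\label{lem:azuma}
Let $U_1,\dots,U_s$ be random variables with values in $[0,a]$, adapted to a filtration $(\mathcal F_t)$, with $\mathbb E[U_t\mid\mathcal F_{t-1}]\geq1$ for all $t$. Then $\Pr(\sum_tU_t\leq s/2)\leq\exp(-s/(2a^2))$.
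\end{lemma}

\begin{lemma}[Lopsided local lemma, \cite{ES}]\label{lem:LLL}
Let $C_1,\dots,C_n$ be events, and let $\Gamma_i\subseteq[n]\setminus\{i\}$ have size at most $d$ for each $i$. Suppose that $\Pr(C_i\mid\bigcap_{j\in S}\overline{C_j})\leq p$ whenever $S$ is disjoint from $\Gamma_i\cup\{i\}$ and the conditioning event has positive probability. If $4p(d+1)\leq1$, then with positive probability no $C_i$ occurs.
\end{lemma}

\section{A lower bound for $k$-dicritical oriented graphs for all $k$}

In this section, we reduce the problem for $k-1$ colours to extension problems for one or two colours.

\subsection{A biased random ordering}

The first lemma removes the dense part of a graph.

\begin{lemma}\label{lem:core}
If a graph $G$ has fewer than $\mu|V(G)|$ edges, then $G$ is $\mu$-sparse over some proper subset $O$ of $V(G)$.
\end{lemma}

\begin{proof}
Let $g(X)=e(X)-\mu|X|$. Among the sets maximizing $g$, choose $O$ of largest size. Since $g(V(G))<0=g(\varnothing)$, we have $O\neq V(G)$. If $S$ is nonempty and disjoint from $O$, then $e(S)+e(S,O)-\mu|S|=g(O\cup S)-g(O)<0$.
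\end{proof}

Fix $O\subseteq V(G)$ and put $H=V(G)\setminus O$. A \emph{rate function} assigns a number $p_v>0$ to each $v\in H$, and $p_v=0$ to each $v\in O$. It defines a random ordering as follows. Draw independent exponential random variables $X_v$ of rate $p_v$ for $v\in H$. List $O$ first, and then list $H$ in decreasing order of $X_v$. A vertex $u\neq v$ precedes $v\in H$ with probability $p_v/(p_u+p_v)$. So, for $v\in H$ and $T\subseteq V(G)$, the expected number of earlier neighbours of $v$ in $T$ is
$$\lambda(v,T)=\sum_{u\in N(v)\cap T}\frac{p_v}{p_u+p_v}.$$
Each edge has exactly one later end. Therefore
\begin{equation}\label{eq:count}
\sum_{v\in S}\lambda(v,S\cup T)=e(S)+e(S,T)\quad\text{for all }S\subseteq H\text{ and }T\subseteq O.
\end{equation}

These probabilities form the paired-comparison model of Zermelo \cite{Z} and of Bradley and Terry \cite{BT}. The next proof adapts the classical maximum-likelihood argument for that model.

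\begin{lemma}\label{lem:rates}
If $G$ is $\mu$-sparse over $O$, then there is a rate function such that $\lambda(v,V(G))<\mu$ for every $v\in H$.
\end{lemma}

\begin{proof}
Since $G$ is finite, there are $\mu''<\mu'<\mu$ such that $e(S)+e(S,O)\leq\mu''|S|$ for all $S\subseteq H$. For $x\in(-\infty,0]^H$, define
$$F(x)=\sum_{uv\in E(G[H])}\ln\big(e^{x_u}+e^{x_v}\big)+\sum_{v\in H}\big(|N(v)\cap O|-\mu'\big)x_v.$$
For $t\geq0$, let $S_t=\{v\in H:x_v<-t\}$. We have $\ln(e^{x_u}+e^{x_v})\geq-\min\{|x_u|,|x_v|\}$, and so
$$F(x)\geq\int_0^\infty\big(\mu'|S_t|-e(S_t)-e(S_t,O)\big)\,dt\geq(\mu'-\mu'')\sum_{v\in H}|x_v|.$$
Thus $F$ attains its minimum on $(-\infty,0]^H$, say at $x$. Put $p_v=e^{x_v}$ for $v\in H$. Decreasing one coordinate does not leave the domain, so
$$0\geq\frac{\partial F}{\partial x_v}(x)=\lambda(v,V(G))-\mu'\quad\text{for every }v\in H.\qedhere$$
\end{proof}

Lov\'asz \cite{Lov} partitioned graphs of bounded maximum degree by minimizing a weighted count of the edges inside the parts. His argument requires the two ends of an edge to give it the same weight. Here they do not, but their weights become equal after we divide each by the rate of its vertex.

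\begin{lemma}\label{lem:partition}
Fix a rate function with $\lambda(v,V(G))<\mu$ for every $v\in H$. Let $O_1,\dots,O_r$ be disjoint subsets of $O$, and let $\theta_1,\dots,\theta_r>0$. For each $v\in H$, let $\Lambda(v)\subseteq[r]$ satisfy $\sum_{i\in\Lambda(v)}\theta_i\geq\mu$. Then $H$ has a partition into possibly empty sets $H_1,\dots,H_r$ such that
$$i\in\Lambda(v)\quad\text{and}\quad\lambda(v,H_i\cup O_i)<\theta_i\qquad\text{whenever }v\in H_i.$$
In particular, $G[H_i\cup O_i]$ is $\theta_i$-sparse over $O_i$ for every $i$.
\end{lemma}

\begin{proof}
Consider the partitions in which $v\in H_i$ implies $i\in\Lambda(v)$. Write $V_i=H_i\cup O_i$, and let $E_i$ be the set of edges of $G[V_i]$ with at least one end in $H_i$. Choose the partition that minimizes
$$\Phi=\sum_{i=1}^r\frac1{\theta_i}\sum_{uv\in E_i}\frac1{p_u+p_v}.$$
Let $v\in H_i$ and $j\in\Lambda(v)$. Moving $v$ to $H_j$ changes $\Phi$ by
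$$\frac1{p_v}\left(\frac{\lambda(v,V_j)}{\theta_j}-\frac{\lambda(v,V_i)}{\theta_i}\right),$$
so this quantity is nonnegative. Multiplying by $p_v\theta_j$ and summing over $j\in\Lambda(v)$ gives
$$\frac{\lambda(v,V_i)}{\theta_i}\sum_{j\in\Lambda(v)}\theta_j\leq\sum_{j\in\Lambda(v)}\lambda(v,V_j)\leq\lambda(v,V(G))<\mu\leq\sum_{j\in\Lambda(v)}\theta_j.$$
Hence $\lambda(v,V_i)<\theta_i$. The last assertion follows from \eqref{eq:count}.
\end{proof}

\subsection{Proof of the conjecture}

We next solve the two extension problems. In the second, we contract the precoloured set to a digon, as is usual in the potential method \cite{KY,KS20,ABHR}.

\begin{lemma}\label{lem:extend}
Let $D$ be an oriented graph and let $O\subseteq V(D)$.
\begin{enumerate}
\item[$(a)$] If $D$ is $1$-sparse over $O$ and $O$ is acyclic, then $V(D)$ is acyclic.
\item[$(b)$] If $D$ is $\frac73$-sparse over $O$, then every $2$-dicolouring of $D[O]$ extends to a $2$-dicolouring of $D$.
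\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Suppose that $C$ is a directed cycle. Then $S=V(C)\setminus O$ is nonempty. The arcs of $C$ with tail in $S$ show that $e(S)+e(S,O)\geq|S|$, a contradiction.

$(b)$ Let $Q_1,Q_2$ be the colour classes of $D[O]$. Form a digraph $D'$ from $D-O$ by adding two vertices $x_1,x_2$ joined by a digon. For $v\notin O$, add the arc $vx_j$ if $v$ has an out-neighbour in $Q_j$, and add the arc $x_jv$ if $v$ has an in-neighbour in $Q_j$.

Suppose first that $D'$ has a $2$-dicolouring. We may assume that $x_j$ has colour $j$. Use this colouring on $D-O$. A monochromatic directed cycle of $D$ would have a vertex outside $O$. Replacing each of its maximal subpaths in $Q_j$ by $x_j$ would then give a monochromatic closed directed walk of positive length in $D'$. This is impossible, so we have the required extension.

Otherwise, $D'$ contains a $3$-dicritical subdigraph $W$. Put $S=V(W)\setminus\{x_1,x_2\}$ and $a=|V(W)\cap\{x_1,x_2\}|$. The set $S$ is nonempty, since $W$ has at least three vertices. As $D$ is oriented, every digon of $D'$ meets $\{x_1,x_2\}$, and so $\pi(W)\leq a$. Moreover,
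$$|A(W)|\leq e_D(S)+e_D(S,O)+a(a-1)<\tfrac73|S|+a(a-1).$$
It follows that $\rho(W)>5a-3a(a-1)$. If $a\in\{1,2\}$, then $\rho(W)>4$. If $a=0$, then $W$ is oriented and $\rho(W)>0$. Both cases contradict Theorem \ref{thm:ABHR}.
\end{proof}

\begin{theorem}\label{thm:all}
For $k\geq3$, let $\gamma_k=\frac{7k-7}{6}$ if $k$ is odd and $\gamma_k=\frac{7k-8}{6}$ if $k$ is even. Then $o_k(n)\geq\gamma_kn$ for every $n$.
\end{theorem}

\begin{proof}
Divide $k-1$ colours into $\lfloor(k-1)/2\rfloor$ groups of size two and, if $k$ is even, one group of size one. Let $r$ be the number of groups. Put $\theta_i=\frac73$ if the $i$th group has size two, and $\theta_i=1$ otherwise. Then $\sum_i\theta_i=\gamma_k$.

Suppose that $D$ is a $k$-dicritical oriented graph with $n$ vertices and fewer than $\gamma_kn$ arcs. By Lemma \ref{lem:core}, $D$ is $\gamma_k$-sparse over some $O\neq V(D)$. Since $D$ is dicritical, $D[O]$ has a dicolouring with our $k-1$ colours. Let $O_i$ be the set of vertices of $O$ whose colour is in the $i$th group.

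Apply Lemmas \ref{lem:rates} and \ref{lem:partition} with $\mu=\gamma_k$ and $\Lambda(v)=[r]$. We obtain a partition $H_1,\dots,H_r$ of $V(D)\setminus O$ such that $D[H_i\cup O_i]$ is $\theta_i$-sparse over $O_i$. By Lemma \ref{lem:extend}, $D[H_i\cup O_i]$ has a dicolouring with the colours of the $i$th group. The groups are disjoint, so together these form a $(k-1)$-dicolouring of $D$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:conj}
For every $k\geq5$, we have $\liminf_{n\to\infty}o_k(n)/d_k(n)\geq\frac{85}{84}$. Consequently, Conjecture \ref{conj} is true.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:all} and \eqref{eq:dk}, the lower limit is at least $\gamma_k/(k-\frac2{k-1})$. For $k=5,6,7,8$, this ratio equals $\frac{28}{27},\frac{85}{84},\frac{21}{20},\frac{28}{27}$, respectively. For $k\geq9$, it is at least $\frac{7k-8}{6k}\geq\frac{55}{54}$.

By \cite{ABHR,HPR}, the conjectured inequality holds for $k=3$ and $k=4$ with some constants $c_3,c_4>1$. Any $c$ with $1<c<\min\{c_3,c_4,\frac{85}{84}\}$ therefore works for all $k\geq3$.
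\end{proof}

\subsection{Two consequences for the maximum average degree}

The case $O=\varnothing$ of Lemmas \ref{lem:rates} and \ref{lem:partition} is of independent interest. Hendrey, Norin and Wood asked whether the next statement holds (see \cite{NS}). Nadara and Smulewicz \cite{NS} proved it for $a\in\{1,2\}$.

\begin{corollary}\label{cor:mad}
Let $a,b>0$ be real numbers. If $\mad(G)<a+b$, then $V(G)$ has a partition $A\cup B$ with $\mad(G[A])<a$ and $\mad(G[B])<b$, where the empty graph has $\mad$ equal to $0$.
\end{corollary}

\begin{proof}
Apply Lemmas \ref{lem:rates} and \ref{lem:partition} with $\mu=\frac{a+b}2$, $\theta_1=\frac a2$, $\theta_2=\frac b2$ and $\Lambda(v)=\{1,2\}$.
\end{proof}

Hendrey and Wood \cite{HW} showed that lists of size $\lfloor2m/3\rfloor+1$ suffice to colour graphs with $\mad(G)\leq m$ so that the monochromatic components have bounded size. At least $\lfloor m/2\rfloor+1$ colours are needed \cite{HS}. This lower bound is the correct value.

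\begin{corollary}
Let $\mad(G)\leq m$ and $q=\lfloor m/2\rfloor+1$. From any lists of size $q$, the graph $G$ can be coloured so that every monochromatic component has at most $2q/(2q-m)$ vertices.
\end{corollary}

\begin{proof}
Let $m/2<\mu<q$. Apply Lemmas \ref{lem:rates} and \ref{lem:partition}, taking $\Lambda(v)$ to be the list of $v$ and $\theta_i=\mu/q$ for every colour $i$. A monochromatic component on $s$ vertices has at least $s-1$ edges. Hence $s-1<\mu s/q$, that is, $s<q/(q-\mu)$. As $s$ is an integer, it suffices to take $\mu$ close enough to $m/2$.
\end{proof}

\section{The asymptotically optimal bound for large $k$}

Kostochka and Stiebitz \cite{KS00} proved that, for fixed $s$, a $k$-critical graph without $K_s$ has at least $(k-o(k))n$ edges. They combined a division into layers with a list colouring theorem for graphs of bounded degree. We follow this plan, and define the layers by the rates of the random ordering.

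The list colouring theorem that we need is a qualitative statement in the direction of a conjecture of Erd\H{o}s and Neumann-Lara (see \cite{HMP}, and see \cite{KP} for linear bounds). It has to allow some digons.

\begin{theorem}\label{thm:list}
For every $\delta\in(0,1]$, there is $\Delta_0$ such that the following holds for all integers $\Delta\geq\Delta_0$. Let $D$ be a digraph in which every vertex has at most $\Delta$ neighbours, and suppose that $V(D)$ is the union of two sets, each inducing an oriented graph. If $|L(v)|\geq\delta\Delta$ for all $v$, then $D$ has an $L$-dicolouring.
\end{theorem}

The proof is independent of the other arguments and is given in Appendix \ref{app}.

The digons come from the next lemma. It uses a device of Picasarri-Arrieta \cite{PA} that lets each vertex choose whether to avoid the colours of its in-neighbours or those of its out-neighbours.

\begin{lemma}\label{lem:layer}
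For every $\eta\in(0,1)$ and every integer $C\geq1$, the following holds for all sufficiently large integers $K$. Let $D$ be an oriented graph whose vertex set is partitioned into $P$ and $B$. Suppose that every vertex of $B$ has at most $2(1-\eta)K$ neighbours in $P$ and at most $CK$ neighbours in $B$. Then every dicolouring of $D[P]$ with colours from $[K]$ extends to a dicolouring of $D$ with colours from $[K]$.
\end{lemma}

\begin{proof}
Let $B^+$ be the set of vertices of $B$ with at most $(1-\eta)K$ out-neighbours in $P$, and let $B^-=B\setminus B^+$. Every vertex of $B^-$ has at most $(1-\eta)K$ in-neighbours in $P$. For $v\in B^+$, let $L(v)$ consist of the colours that appear on no out-neighbour of $v$ in $P$. For $v\in B^-$, define $L(v)$ in the same way with in-neighbours. Every list has size at least $\eta K$.

Form $D^*$ from $D[B]$ by adding the reverse of each arc from $B^+$ to $B^-$. The sets $B^+$ and $B^-$ induce oriented graphs in $D^*$. By Theorem \ref{thm:list} with $\Delta=CK$ and $\delta=\eta/C$, the digraph $D^*$ has an $L$-dicolouring. Combine it with the colouring of $P$.

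Suppose that $D$ now has a monochromatic directed cycle. It must meet both $P$ and $B$. Take a maximal subpath of the cycle inside $B$. Its first vertex has an in-neighbour of the same colour in $P$, and so lies in $B^+$. Its last vertex has an out-neighbour of the same colour in $P$, and so lies in $B^-$. Hence the subpath contains an arc from $B^+$ to $B^-$. This arc lies in a monochromatic digon of $D^*$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:large}
For every $\varepsilon\in(0,1)$, there is $k_0$ such that $o_k(n)\geq(2-\varepsilon)kn$ for all $k\geq k_0$ and all $n$.
\end{theorem}

\begin{proof}
Fix an integer $r\geq3$ with $(2-\varepsilon)\frac{r+1}{r-1}<2-\frac\varepsilon2$. Put
$$\mu=(2-\varepsilon)k,\qquad\theta=\frac{\mu}{r-1},\qquad K=\Big\lfloor\frac{k-1}{r}\Big\rfloor.$$
Since $rK/k\to1$, for large $k$ we have
\begin{equation}\label{eq:theta}
\frac{r+1}{r}\,\theta\leq2\Big(1-\frac\varepsilon4\Big)K.
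\end{equation}

Suppose that $D$ is a $k$-dicritical oriented graph with $n$ vertices and fewer than $\mu n$ arcs. By Lemmas \ref{lem:core} and \ref{lem:rates}, there are a set $O\neq V(D)$ and a rate function such that $\lambda(v,V(D))<\mu$ for every $v\notin O$. Fix a $(k-1)$-dicolouring of $D[O]$. Choose $r$ disjoint groups of $K$ colours, and let $O_i$ be the set of vertices of $O$ whose colour is in the $i$th group. Colours outside these groups will not be used again.

For $v\notin O$, put
$$h(v)=\lfloor\log_rp_v\rfloor\quad\text{and}\quad\Lambda(v)=\{i\in[r]:i\not\equiv h(v)\ (\mathrm{mod}\ r)\}.$$
Then $|\Lambda(v)|\theta=\mu$. By Lemma \ref{lem:partition} with all $\theta_i=\theta$, there is a partition $H_1,\dots,H_r$ of $V(D)\setminus O$ such that every $v\in H_i$ satisfies
\begin{equation}\label{eq:load}
h(v)\not\equiv i\pmod r\qquad\text{and}\qquad\lambda(v,H_i\cup O_i)<\theta.
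\end{equation}

Fix $i$. By \eqref{eq:load}, the set $H_i$ is partitioned into the layers
$$B_t=\{v\in H_i:i+rt<h(v)<i+r(t+1)\},\qquad t\in\mathbb Z,$$
of which finitely many are nonempty. Let $P_t=O_i\cup\bigcup_{t'<t}B_{t'}$. Consider a vertex $v\in B_t$ and a neighbour $u$ of $v$.

If $u\in P_t$, then either $p_u=0$ or $h(u)\leq h(v)-2$. In both cases $p_u<p_v/r$, so $u$ contributes more than $r/(r+1)$ to $\lambda(v,H_i\cup O_i)$. By \eqref{eq:theta} and \eqref{eq:load}, the vertex $v$ has at most $2(1-\varepsilon/4)K$ neighbours in $P_t$.

If $u\in B_t$, then $h(u)\leq h(v)+r-2$. Hence $p_u<r^{r-1}p_v$, and $u$ contributes more than $r^{-r}$. So $v$ has at most $r^r\theta\leq2r^rK$ neighbours in $B_t$.

Apply Lemma \ref{lem:layer} with $\eta=\varepsilon/4$ and $C=2r^r$ to $D[P_t\cup B_t]$, for each nonempty layer in increasing order of $t$. For large $k$, this extends the colouring of $O_i$ to a dicolouring of $D[H_i\cup O_i]$ with the colours of the $i$th group. Doing so for every $i$ gives a $(k-1)$-dicolouring of $D$, a contradiction.
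\end{proof}

\begin{corollary}
Both $\liminf_{n\to\infty}o_k(n)/d_k(n)$ and $\limsup_{n\to\infty}o_k(n)/d_k(n)$ tend to $2$ as $k\to\infty$.
\end{corollary}

\begin{proof}
For fixed $k\geq4$ and large $n$, we have $(k-1)n\leq d_k(n)\leq kn$ by \eqref{eq:dk}, and $o_k(n)<(2k-3)n$ by \cite{ABHR}. Now use Theorem \ref{thm:large}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:all} completes the proof of Conjecture \ref{conj}, and Theorem \ref{thm:large} shows that $o_k(n)=(2-o(1))kn$ as $k\to\infty$, for $n$ large in terms of $k$. The linear coefficient of $o_k(n)$ is not determined here for any fixed $k\geq3$. Any improvement of the constant $\frac73$ in Lemma \ref{lem:extend} $(b)$ would improve Theorem \ref{thm:all} for every $k$. The value of $k_0$ that our proof gives is very large, and it would be interesting to decide whether $o_k(n)\geq(2k-O(1))n$.

Kostochka and Stiebitz \cite{KS20} also conjectured that the sparsest dicritical digraphs are those obtained from critical graphs. We do not settle that conjecture. Lemma \ref{lem:partition} preserves density but not the additive constant in the bound of \cite{KY}, and this constant matters when digons are allowed.

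\appendix
\section{Appendix}\label{app}

\textbf{Proof of Theorem \ref{thm:list}.}
We sample a partial colouring, resample it one colour at a time inside a neighbourhood, and apply the local lemma. This scheme is due to Molloy \cite{M} and Bernshteyn \cite{B}, and builds on an argument of Shearer \cite{Sh}. To make acyclicity a local condition, we record the position of each coloured vertex in a topological ordering by an interval.

Define the constants
$$m=\lceil4/\delta\rceil,\qquad M=5m,\qquad b=M^{64m+1}.$$
Throughout, $\Delta$ is large in terms of $\delta$. Let $h$ be the least integer with $M^{64mh}\geq\Delta$, and let $\ell=\lceil\Delta^{2/3}\rceil$.

For $0\leq i\leq h$, a \emph{label of depth $i$} is an interval $J=[aM^{-i},(a+1)M^{-i})$ with $a\in\{0,\dots,M^i-1\}$. Its \emph{weight} is $w(J)=b^{-i}$. A \emph{state} leaves some vertices blank and gives every other vertex $v$ a colour from $L(v)$ and a label $J_v$, subject to one rule: if $uv$ is an arc whose ends have the same colour, then $J_u$ lies entirely to the left of $J_v$. The colour classes of a state are therefore acyclic. Choose a state at random, with probability proportional to the product of the weights of its labels.

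\begin{claim}\label{cl:one}
Fix a vertex $v$ and a colour $c$. Condition on the state outside $N(v)$, and on the set of vertices of $N(v)$ with a colour other than $c$, together with their colours and labels. Let $n_c$ be the number of vertices of $N(v)$ with colour $c$. Then
$$\Pr(n_c\geq2m)\geq\tfrac12\qquad\text{or}\qquad\Pr(n_c=0)\geq\Delta^{-1/4}.$$
\end{claim}

\begin{proof}
Let $Y$ be the set of vertices of $N(v)$ that are blank or have colour $c$. This set is fixed by the conditioning. Call a label $J$ \emph{admissible} for $u\in Y$ if $c\in L(u)$ and giving $u$ the colour $c$ and the label $J$ obeys the rule on all arcs between $u$ and the vertices outside $N(v)$. Every label contained in an admissible label is admissible.

The possible outcomes are the assignments of admissible labels to a subset of $Y$ that obey the rule inside this subset. Let $Z$ be their total weight, and let $Z'$ be the total weight of those with fewer than $2m$ vertices. Then $\Pr(n_c=0)=1/Z$ and $\Pr(n_c<2m)=Z'/Z$. Let $R$ be the sum of $w(J)$ over all pairs $(u,J)$ with $J$ admissible for $u$. We have
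\begin{equation}\label{eq:Zprime}
Z'\leq\sum_{i=0}^{2m-1}R^i\leq2m\max\{1,R\}^{2m}.
\end{equation}

\medskip
\noindent\textbf{Case 1: $R\leq\Delta^{1/(16m)}$.}
If $\Pr(n_c\geq2m)<\frac12$, then \eqref{eq:Zprime} gives $Z<2Z'\leq4m\Delta^{1/8}\leq\Delta^{1/4}$. Hence $\Pr(n_c=0)\geq\Delta^{-1/4}$.

\medskip
\noindent\textbf{Case 2: $R>\Delta^{1/(16m)}$.}
Labels of depth $h$ contribute at most $\Delta M^hb^{-h}\leq1$ to $R$. The number of labels of smaller depth is at most $2M^{h-1}<2\Delta^{1/(64m)}<2R^{1/4}$. Recall that $V(D)$ is covered by two sets that induce oriented graphs. By averaging, there are a label $J$ of depth less than $h$ and a set $U\subseteq Y$ such that $D[U]$ is oriented, $J$ is admissible for every vertex of $U$, and
$$|U|\,w(J)\geq\frac{R-1}{4R^{1/4}}\geq R^{1/2}.$$
In particular, $|U|\geq2^M$. By Lemma \ref{lem:EM} and double counting, the number of acyclic $M$-subsets of $U$ is at least
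$$\binom{|U|}{M}\Big/\binom{2^M}{M}\geq\big(|U|/2^M\big)^M.$$
Take such a subset in topological order, and give its vertices the $M$ labels of the next depth inside $J$, from left to right. This is a possible outcome, and its weight is $(w(J)/b)^M$. Therefore
$$Z\geq\left(\frac{|U|\,w(J)}{2^Mb}\right)^M\geq(2^Mb)^{-M}R^{5m/2}\geq4mR^{2m}\geq2Z',$$
where we used that $R$ is large in terms of $\delta$, and then \eqref{eq:Zprime}. Hence $\Pr(n_c\geq2m)\geq\frac12$.
\end{proof}

A colour of $L(v)$ is \emph{free} at $v$ if no neighbour of $v$ has it. Let $A_v$ be the event that fewer than $2\ell$ colours are free at $v$. Let $B_v$ be the event that $v$ has at least $\ell$ blank neighbours $u$ for which $A_u$ does not occur.

\begin{claim}\label{cl:two}
Conditioned on any state outside $N(v)$, each of $A_v$ and $B_v$ has probability at most $\exp(-\delta\sqrt\Delta/2)$.
\end{claim}

\begin{proof}
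Let $s=\lceil\delta\Delta\rceil$, and fix distinct colours $c_1,\dots,c_s\in L(v)$. Start with a sample from the conditional distribution. For $t=1,\dots,s$ in turn, resample it under the conditioning of Claim \ref{cl:one} with $c=c_t$. Each step preserves the conditional distribution. The set of neighbours of $v$ with colour $c_t$ does not change after step $t$. Let $n_t$ be its size, and put
$$U_t=2\cdot\mathbf 1_{\{n_t\geq2m\}}+\Delta^{1/4}\cdot\mathbf 1_{\{n_t=0\}}.$$
Then $0\leq U_t\leq\Delta^{1/4}$. By Claim \ref{cl:one}, the expectation of $U_t$ given the earlier steps is at least $1$. By Lemma \ref{lem:azuma}, we have $\sum_tU_t>s/2$ except with probability at most $\exp(-\delta\sqrt\Delta/2)$.

Since $\sum_tn_t\leq\Delta$, the first terms of the $U_t$ sum to at most $\Delta/m\leq s/4$. So if $\sum_tU_t>s/2$, then $n_t=0$ for at least $s/(4\Delta^{1/4})\geq2\ell$ values of $t$. This proves the bound for $A_v$.

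Now fix an $\ell$-subset $T$ of $N(v)$. Consider a state in which every vertex of $T$ is blank and has at least $2\ell$ free colours. There are at least $\ell^\ell$ ways to give these vertices distinct free colours, all with the label $[0,1)$. Each way gives a state of the same weight that agrees with the original outside $N(v)$, and the original is recovered by making $T$ blank. Hence such states have conditional probability at most $\ell^{-\ell}$ in total. Summing over $T$, the conditional probability of $B_v$ is at most
$$\binom\Delta\ell\ell^{-\ell}\leq\Big(\frac{e\Delta}{\ell^2}\Big)^{\ell}\leq2^{-\ell}\leq\exp(-\delta\sqrt\Delta/2).\qedhere$$
\end{proof}

The event $C_u=A_u\cup B_u$ is determined by the vertices within distance two of $u$. If $u$ is at distance at least four from $v$, then $C_u$ is determined by the state outside $N(v)$. At most $2\Delta^3$ other vertices are within distance three of $v$. By Claim \ref{cl:two}, Lemma \ref{lem:LLL} applies with $p=2\exp(-\delta\sqrt\Delta/2)$ and $d=2\Delta^3$. So there is a state in which no $C_v$ occurs.

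In this state, every vertex has at least $2\ell$ free colours and fewer than $\ell$ blank neighbours. Give the blank vertices free colours greedily, so that adjacent ones receive different colours. None of these vertices has a neighbour of its own colour, and so no monochromatic directed cycle is created. The result is an $L$-dicolouring of $D$. \qed

\end{document}
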